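\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\O{{\rm O}}
\def\A{{\rm A}}
\def\B{{\rm B}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nobreak\bigskip}

\title{\large{\bf How does the number of Keplerian arcs depend on the curvature and on the law of force?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} Albouy and Ure\~na counted the Keplerian arcs of each type which join two given points of the Euclidean plane in a given time. We solve the same problem in every space of constant curvature. In negative curvature the count is unchanged. On the sphere we give the exact number, which is at most four. Four is reached if and only if the triangle formed by the center and the two ends has a perimeter less than two thirds of a great circle. We then consider all the attractive analytic central forces. If there is no stable circular orbit, there is at most one arc of each type. If there is one, the number of arcs of a same type is unbounded, unless the force is Newton's or Hooke's. Among all these problems, the Euclidean count holds for the Newtonian force in nonpositive curvature and for no other.

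\heading{1. Introduction}

\citet{schr}, in a passage quoted by \citet{AlZ}, said of the Newtonian attraction in a spherical space:

``But this problem, by obliterating the sharp cut between `elliptic and hyperbolic orbits' (the classical orbits here are {\it all} closed) and by resolving the continuous spectrum into an intensely crowded line spectrum, has extremely interesting features, well worth investigating by a method which proves hardly more complicated here than in the flat case.''

The classical orbits in question had been studied by \citet{serret} and \citet{killing}. They are conic sections, and their period is a function of the energy. Bertrand's theorem remains true in constant curvature (\citealt{liebmann,KH}), and so does Lambert's theorem (\citealt{AlZ}). We are concerned here with Lambert's {\it problem}, which asks for the arcs of orbit having prescribed ends and a prescribed duration.

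In the Euclidean plane the number of solutions is known. After a theorem of \citet{simo} and their own partial results (\citealt{AlU1}), \citet{AlU2} proved that a type of arc making less than a turn is represented exactly once, and that any other type is represented zero times, once or twice, depending on the duration. \citet{urena} obtained existence results in the presence of a drag. We know of no count in nonzero curvature. The two Euclidean proofs do not extend to the sphere. The first rests on the homogeneity of the force. The second rests on a convexity of the flight time, which is false there.

We obtain the count for all the curvatures from one formula. As in Lagrange's treatment of the Euclidean problem (see \citealt{alb,prussing}), we express the flight time as a two-valued function of the semi-major axis $a$. After removal of a positive factor, its derivative is a multiple of $\sinh 3a$, $3a$ or $\sin 3a$, plus or minus a positive integral. This integral is decreasing in nonpositive curvature and convex on the sphere. The number of critical points can be read from this.

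\citet{AlU2} were struck by the fact that their count does not grow with the number of turns. The second part of this work shows how exceptional this is. In the presence of a stable circular orbit, a bound which is uniform in the ends, the time and the number of turns forces the nearby orbits to be closed. This leaves only the two laws of \citet{bertrand}.

\heading{2. Statement of the main results}

{\bf 2.1. Definitions.} After a choice of units the curvature $\kappa$ is $-1$, $0$ or $1$, and the space is the hyperbolic plane, the Euclidean plane or the sphere. We set respectively $\sn x=\sinh x$, $x$ or $\sin x$. We call $\cs$ the derivative of $\sn$, and $\ct=\cs/\sn$. We will often use
\begin{equation}\label{trig}
-\frac{\d}{\d x}\ct x=\frac{1}{\sn^2x}=\ct^2x+\kappa,\qquad \ct x-\ct y=\frac{\sn(y-x)}{\sn x\sn y}.
\end{equation}
In polar coordinates around the center $\O$ the metric is $\d r^2+\sn^2r\,\d\varphi^2$, with $0<r<L$, where $L=\pi$ on the sphere and $L=+\infty$ otherwise. The Kepler problem is the motion of a unit mass under the force function $U=\ct r$. The energy is $H=(\dot r^2+\sn^2r\,\dot\varphi^2)/2-U$.

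An {\it arc} from $\A$ to $\B$ is a motion which leaves $\A$ at time $0$ and is at $\B$ at a time $\tau>0$, the {\it flight time}. The triangle $\O\A\B$ is {\it nonflat} if no geodesic contains its three vertices. An arc then has {\it type} $k$ if $\varphi$ varies along it by an amount between $k\pi$ and $(k+1)\pi$. We always write
$$k=2n+\eps,\qquad \eps\in\{0,1\}.$$
We call $r_\A$, $r_\B$, $c$ the lengths of $\O\A$, $\O\B$, $\A\B$, and set
$$x_\A=\frac{r_\A+r_\B+c}{2},\qquad x_\B=\frac{r_\A+r_\B-c}{2}.$$
For a nonflat triangle $0<x_\B<x_\A<L$. The perimeter is $2x_\A$.

{\bf 2.2. Theorem (nonpositive curvature).} Let $\kappa\leq0$ and let $\O\A\B$ be nonflat. If $k=0$ or $k=1$, each $\tau>0$ is the flight time of one and only one Keplerian arc of type $k$. If $k\geq2$, the flight times of the arcs of type $k$ fill an interval $[{\cal T}_k,+\infty[$, with ${\cal T}_k>0$. The value ${\cal T}_k$ is taken on one arc, and each larger value on exactly two arcs.

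The case $\kappa=0$ is Theorem 2.2 of \citet{AlU2}. Our proofs do not use it.

{\bf Two thresholds.} Define two weights on $]0,x_\A[$ by $m_0=m_1=1$ on $]x_\B,x_\A[$, and $m_0=0$, $m_1=2$ on $]0,x_\B]$. For $x_\A/2<a<L/2$ let
\begin{equation}\label{G}
G_\eps(a)=\int_0^{x_\A}m_\eps(x)\Bigl(\frac{\sn x}{\sn(2a-x)}\Bigr)^{3/2}\d x.
\end{equation}
On the sphere we set
\begin{equation}\label{N}
N_\eps=\inf_{x_\A/2<a<\pi/3}\ \frac{G_\eps(a)}{2\pi\sin3a},
\end{equation}
with $N_\eps=+\infty$ if the interval is empty.

{\bf 2.3. Theorem (sphere).} Let $\kappa=1$, let $\O\A\B$ be nonflat and let $k=2n+\eps\geq0$. The flight times of the Keplerian arcs of type $k$ fill a bounded interval $]0,{\cal M}_k]$. The value ${\cal M}_k$ is taken on one arc.

(a) If $n\leq N_\eps$, each $\tau\in\;]0,{\cal M}_k[$ is taken on exactly two arcs.

(b) If $n>N_\eps$, there are numbers $0<{\cal T}_k<{\cal S}_k<{\cal M}_k$ such that $\tau$ is taken on exactly four arcs if ${\cal T}_k<\tau<{\cal S}_k$, on exactly three if $\tau={\cal T}_k$ or $\tau={\cal S}_k$, and on exactly two for any other $\tau\in\;]0,{\cal M}_k[$.

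{\bf Proofs.} Both theorems are proved in \S5. Theorem 2.2 is proved again in \S6.

{\bf 2.4. Proposition.} The types $0$ and $1$ are always in case (a). If the perimeter is at least $4\pi/3$, all the types are in case (a). If it is less than $4\pi/3$, all the types but finitely many are in case (b). If it is at most $2\pi/3$, all the types $k\geq2$ are in case (b).

{\bf Proof.} The first three claims follow from (\ref{N}). If $x_\A\leq\pi/3$ we may choose $a=\pi/4$. Then
$$G_\eps(\pi/4)\leq2\int_0^{\pi/3}\tan^{3/2}x\,\d x\leq2\cdot3^{1/4}\log2<2<2\pi\sin\frac{3\pi}{4},$$
so that $N_\eps<1$. QED

{\bf 2.5. Corollary.} Fix a nonflat triangle and $\tau>0$, and let $P(a)=2\pi\sqrt{\sn^3a\cs a}$. If $\kappa\leq0$, the total number of Keplerian arcs is between $4l-2$ and $4l+2$, where $l$ is the integer part of $\tau/P(x_\A/2)$. If $\kappa=1$, it is infinite. There are then exactly two arcs of each large enough type, and no arc of type $2n+\eps$ if $n+1\leq2\tau/(3^{3/4}\pi)$.

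{\bf 2.6. Definitions.} An {\it attractive central force} is given by a force function $U$ which is analytic in $r$ on an interval $]0,R[$, $R\leq L$, with $\d U/\d r<0$. Its arcs remain in $0<r<R$. Their type is defined as above. A circular orbit of angular momentum $C$ is {\it stable} if its radius is a nondegenerate minimum of $C^2/(2\sn^2r)-U$. The force is {\it Newton's} if $U=\mu\ct r$, and {\it Hooke's} if $U=-\mu/(2\ct^2r)$, with $\mu>0$ and up to an additive constant.

{\bf 2.7. Theorem (all attractive forces).} Consider an attractive central force, in any of the three curvatures. Count the arcs having the same ends, the same type and the same flight time, the triangle $\O\A\B$ being nonflat.

(i) If there is no stable circular orbit, this number is at most one.

(ii) If the force is Newton's or Hooke's, it is at most two, except for Newton's force on the sphere, where it is at most four.

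(iii) For any other force, it is unbounded as the ends, the type and the flight time vary.

{\bf 2.8. Corollary.} If the conclusion of Theorem 2.2 holds for an attractive central force and all the nonflat triangles, then $\kappa\leq0$ and the force is Newton's.

{\bf Proofs.} See \S7.

{\bf 2.9. Remark.} All the statements hold in any dimension, since an arc stays in the totally geodesic surface through the nonflat triangle. Theorems 2.2 and 2.3 are extended in 3.6 to the flat triangles with $\A\neq\B$. We do not treat the cases where $\A=\B$ or where an end is at a singularity of the force.

\heading{3. Description of the arcs from $\A$ to $\B$}

The outcome of this section is a form of Lambert's theorem. In constant curvature this theorem is due to \citet{AlZ}. As we need an exact correspondence between families of arcs, type by type, we give a direct proof. It follows Jacobi's idea of taking $x_\A$ and $x_\B$ as coordinates for the final point (see \citealt{alb}).

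{\bf 3.1. The orbits.} For any central force the angular momentum $C=\sn^2r\,\dot\varphi$ is constant. If $C\neq0$ we count $\varphi$ in the sense of the motion, so that $C>0$. We consider $u=\ct r$ as a function of $\varphi$. By (\ref{trig}),
\begin{equation}\label{binet}
\begin{gathered}
\dot r=-Cu',\qquad \d t=\frac{\d\varphi}{C(u^2+\kappa)},\\
H=\frac{C^2}{2}(u'^2+u^2+\kappa)-U,\qquad u''+u=\frac{1}{C^2}\frac{\d U}{\d u}.
\end{gathered}
\end{equation}
The last equation does not involve $\kappa$, which is the content of the central projection of \citet{appell}. The variable $u$ ranges over $]\sigma,+\infty[$, where $\sigma=1$, $0$, $-\infty$ for $\kappa=-1$, $0$, $1$.

Until the end of \S6, $U=u$. Then $u=C^{-2}+e\cos(\varphi-\varphi_0)$ with $e\geq0$. The orbit is the part of this curve where $u>\sigma$, and this part is connected. If $\kappa\leq0$,
$$2(H+\sigma)=-C^2(C^{-2}-e-\sigma)(C^{-2}+e-\sigma),$$
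where the last factor is positive. So in the three curvatures {\it the orbit is periodic if and only if $H<-\sigma$}. If it is not periodic, the body passes once through each of its points, and makes less than a turn between any two of them.

{\bf 3.2. Two auxiliary velocities.} Consider an oriented orbit with $C>0$ which contains $\A$ and $\B$, in any order. Let $\A$ be at $\varphi=0$ and $\B$ at $\varphi=\theta\in\;]0,2\pi[$. If $\theta\neq\pi$ the triangle is nonflat. If $\theta=\pi$, then
\begin{equation}\label{opp}
\ct r_\A+\ct r_\B=2C^{-2}>0.
\end{equation}
This implies $r_\A+r_\B<L$, so that $c=r_\A+r_\B$ and $x_\B=0$. In both cases $0<c\leq x_\A<L$.

Let $\beta\in\;]-\pi,\pi[$ be the oriented angle at $\B$ from the direction pointing away from $\O$ to the direction pointing away from $\A$. It has the sign of $\sin\theta$, and $|\beta|$ is the angle of the triangle at $\B$. Let $\dot r$ and $w=C/\sn r_\B$ be the radial and transverse components of the velocity at $\B$. We set
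\begin{equation}\label{v}
v_\A=-\dot r-w\tan\frac{\beta}{2},\qquad v_\B=\dot r-w\cot\frac{\beta}{2},
\end{equation}
the second quantity being defined only for $\theta\neq\pi$. Reversing the motion changes $\theta$ into $2\pi-\theta$ and $v_\A$ into $-v_\A$.

{\bf 3.3. Lemma.} If $\theta\neq\pi$,
\begin{equation}\label{alg}
v_\A-v_\B=\frac{2}{C}\tan\frac{\theta}{2},\qquad H=\frac{v_\A^2}{2}-\ct x_\A=\frac{v_\B^2}{2}-\ct x_\B.
\end{equation}
The first expression of $H$ is also valid if $\theta=\pi$.

{\bf Proof.} By (\ref{binet}) with $U=0$, the geodesic through $\A$ and $\B$ has an equation $u=\bar u(\varphi)$ with $\bar u''+\bar u=0$. A free motion on it with angular momentum $C$ has at $\B$ the radial velocity $-C\bar u'(\theta)=w\cot\beta$. On the Keplerian orbit,
$$u-\bar u=C^{-2}\Bigl(1-\cos\varphi-\tan\frac{\theta}{2}\sin\varphi\Bigr),$$
since both sides solve the same equation and vanish at $0$ and $\theta$. The derivative at $\theta$ gives $\dot r=w\cot\beta-C^{-1}\tan(\theta/2)$. As $v_\A-v_\B=2(w\cot\beta-\dot r)$, the first formula follows.

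The law of sines and the half-angle formulas read, in the three geometries,
$$\sin\beta=\frac{\sn r_\A\sin\theta}{\sn c},\qquad \cos^2\frac{\theta}{2}=\frac{\sn x_\A\sn x_\B}{\sn r_\A\sn r_\B},\qquad \sin^2\frac{\beta}{2}=\frac{\sn(x_\A-r_\B)\sn x_\B}{\sn r_\B\sn c}.$$
We multiply the first formula (\ref{alg}) by $v_\A+v_\B=-2w/\sin\beta$ and get
$$v_\A^2-v_\B^2=-\frac{2\sn c}{\sn r_\A\sn r_\B\cos^2(\theta/2)}=-\frac{2\sn c}{\sn x_\A\sn x_\B}=2(\ct x_\A-\ct x_\B).$$
So the two proposed expressions of $H$ have a common value. By (\ref{v}), and by (\ref{trig}) together with the formula for $\sin^2(\beta/2)$,
$$v_\A^2\cos^2\frac{\beta}{2}+v_\B^2\sin^2\frac{\beta}{2}=\dot r^2+w^2,\qquad \ct x_\A\cos^2\frac{\beta}{2}+\ct x_\B\sin^2\frac{\beta}{2}=\ct r_\B.$$
This common value is thus $(\dot r^2+w^2)/2-\ct r_\B=H$. The case $\theta=\pi$ follows by continuity, by moving $\B$ along the orbit. QED

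{\bf 3.4. Lemma.} Let $\rho(v)=\bigl((v^2/2-H)^2+\kappa\bigr)^{-1}$. Suppose that the body goes from $\A$ to $\B$ in the time $\tau$, while turning through $\theta\in\;]0,2\pi[$. Then
\begin{equation}\label{time}
\tau=\int_{v_\B}^{v_\A}\rho\,\d v\quad\hbox{if }\theta<\pi,\qquad \tau=\int_{-\infty}^{v_\A}\rho\,\d v+\int_{v_\B}^{+\infty}\rho\,\d v\quad\hbox{if }\theta>\pi.
\end{equation}
If $\theta=\pi$, the second formula holds without its last term. If $v_\A\geq0$, the orbit is periodic. The period of a periodic orbit is $P=\int_\R\rho\,\d v$.

{\bf Proof.} We keep $\A$ fixed and let $\B$ be the position of the body at time $t$, as long as $0<\theta<2\pi$. Then $v_\A$ is analytic in $t$, and so is $v_\B$ where $\theta\neq\pi$. By (\ref{alg}), $|v_\B|>|v_\A|$, and $v_\B$ is negative for $\theta<\pi$ and positive for $\theta>\pi$. As $t\to0$, $x_\A$ and $x_\B$ tend to $r_\A$ and $v_\A-v_\B\to0$. So $v_\A$ and $v_\B$ have the same negative limit, the opposite of the initial speed.

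From $\dot c=\dot r\cos\beta+w\sin\beta$ we deduce
$$\dot x_\A=\frac{\dot r+\dot c}{2}=-v_\A\cos^2\frac{\beta}{2},\qquad \dot x_\B=\frac{\dot r-\dot c}{2}=v_\B\sin^2\frac{\beta}{2}.$$
We differentiate the two expressions of $H$ in (\ref{alg}), and note that $\sn^2x_\A=\rho(v_\A)$ and $\sn^2x_\B=\rho(v_\B)$. As the zeros of $v_\A$ are isolated, we obtain
$$\rho(v_\A)\dot v_\A=\cos^2\frac{\beta}{2},\qquad -\rho(v_\B)\dot v_\B=\sin^2\frac{\beta}{2}.$$
The sum of these equations is $\rho(v_\A)\dot v_\A-\rho(v_\B)\dot v_\B=1$. When $\theta$ crosses $\pi$, $x_\B$ vanishes, so $v_\B$ goes to $-\infty$ and comes back from $+\infty$. An integration in $t$ gives (\ref{time}).

If the final value of $v_\A$ is nonnegative, $v_\A$ vanished at some time. At this time $H=-\ct x_\A<-\sigma$, so the orbit is periodic. Finally, on a periodic orbit we let $\theta\to2\pi$. Then $v_\A$ and $v_\B$ both tend to the initial speed, which gives $P$. QED

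We now fix the triangle and set, for $H\geq-\ct x_\A$,
$$D_\eps=\int_0^{x_\A}\frac{m_\eps(x)\,\d x}{\sqrt{2(H+\ct x)}},\qquad v_E=\sqrt{2(\ct x_\A-\sigma)}.$$
Thus $v_E=+\infty$ on the sphere, and the orbit is periodic if and only if $|v_\A|<v_E$.

{\bf 3.5. Proposition.} Let $\O\A\B$ be nonflat. The quantity $v_\A$ maps the arcs of type $k=2n+\eps$ bijectively onto $]-\infty,v_E[$ if $n=0$, and onto $]-v_E,v_E[$ if $n\geq1$. The energy is $H=v_\A^2/2-\ct x_\A$, and the flight time is
\begin{equation}\label{pm}
\tau_k^-=nP+D_\eps\quad\hbox{if }v_\A\leq0,\qquad \tau_k^+=(n+1)P-D_{1-\eps}\quad\hbox{if }v_\A\geq0.
\end{equation}
The term $nP$ is absent if $n=0$.

{\bf Proof.} Let $\gamma\in\;]0,\pi[$ be the angle of the triangle at $\O$. The type determines the sense of rotation and the swept angle $2\pi n+\theta$, where $\theta=\gamma$ if $\eps=0$ and $\theta=2\pi-\gamma$ if $\eps=1$. For each $C>0$ the equation $u''+u=C^{-2}$ has a unique solution with $u(0)=\ct r_\A$ and $u(\theta)=\ct r_\B$. It defines an oriented orbit containing $\A$ and $\B$. By (\ref{alg}), $y=v_\A-v_\B$ then describes one of the two open half-lines bounded by $0$, and
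$$v_\A=\frac{y}{2}-\frac{\ct x_\B-\ct x_\A}{y}.$$
So $C\mapsto v_\A$ is a monotone bijection of $]0,+\infty[$ onto $\R$.

If $|v_\A|<v_E$, the orbit is periodic and carries one arc of type $2n+\eps$ for each $n$. If $|v_\A|\geq v_E$, it carries no arc with $n\geq1$. Of this orbit and the reversed orbit, exactly one passes at $\A$ before $\B$. Their parameters are $v_\A$ and $-v_\A$. By Lemma 3.4, this one has the negative parameter. This proves the first claim.

The substitution $\ct x=v^2/2-H$ changes $\rho\,|\d v|$ into $|\d x|/\sqrt{2(H+\ct x)}$. If $v_\A\leq0$, it changes the two expressions (\ref{time}) into $D_0$ and $D_1$. If $v_\A\geq0$, we apply it to the integral of $\rho$ on the complement of the domain of integration, and find $P-D_1$ and $P-D_0$. Each complete turn adds $P$. QED

The two branches (\ref{pm}) meet at $v_\A=0$. For a same periodic energy with $v_\A\neq0$,
\begin{equation}\label{gap}
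\tau_k^+-\tau_k^-=P-D_0-D_1=\int_{-|v_\A|}^{|v_\A|}\rho\,\d v>0.
\end{equation}

{\bf 3.6. Flat triangles.} Let $\A\neq\B$ both satisfy $0<r<L$ and lie on a geodesic through $\O$.

If they have the same polar angle, only rectilinear orbits join them. As usual we continue these orbits by a bounce at $\O$. Up to reversing the time, $r_\B<r_\A$, so that $x_\A=r_\A$ and $x_\B=r_\B$. Let $n$ be the number of complete periods, and let $\eps$ be $0$ or $1$ according as the body reaches $\B$ moving inward or outward. The velocity $v=\dot r$ satisfies $\d t=-\rho\,\d v$. So Proposition 3.5 holds, $v_\A$ being the initial velocity.

If their polar angles differ by $\pi$ and $r_\A+r_\B\geq L$, which happens only on the sphere, there is no arc, by (\ref{opp}). If $r_\A+r_\B<L$, then (\ref{opp}) fixes $C$, and $v_\A=-\dot r$ is a free parameter. We give to an arc sweeping $(2n+1)\pi$ the type $2n$ or $2n+1$ according to its sense of rotation. The rest of the proof of Proposition 3.5 applies, with $x_\B=0$.

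The proofs of Theorems 2.2 and 2.3 below use only Proposition 3.5, formula (\ref{gap}) and $0\leq x_\B<x_\A<L$. With these conventions they cover all the flat cases in which arcs exist.

\heading{4. The derivative of the flight time}

For $|v_\A|<v_E$ we define the semi-major axis $a$ by $H=-\ct2a$. It increases from $x_\A/2$ to $L/2$ as $|v_\A|$ increases from $0$ to $v_E$. We regard $P$, $D_\eps$ and $\tau_k^\pm$ as functions of $a$. They are continuous on $[x_\A/2,L/2[$.

{\bf 4.1. Lemma (third law of Kepler, see \citealt{killing}).} We have $P=2\pi\sqrt{\sn^3a\cs a}$.

{\bf Proof.} We have $4/\rho=v^4+2bv^2+h^2$, with $b=2\ct2a$ and $h=2/\sn2a$. So $b+h=2\ct a>0$, and
$$P=4\int_\R\frac{\d v}{v^4+2bv^2+h^2}=\frac{4\pi}{h\sqrt{2(b+h)}}=\frac{\pi\sn2a}{\sqrt{\ct a}}.\qquad\hbox{QED}$$

{\bf 4.2. Proposition.} For $x_\A/2<a<L/2$,
\begin{align}
\sqrt{2\sn2a}\ \frac{\d\tau_k^-}{\d a}&=F^-(a):=2\pi n\sn3a-G_\eps(a),\label{Fm}\\
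\sqrt{2\sn2a}\ \frac{\d\tau_k^+}{\d a}&=F^+(a):=2\pi(n+1)\sn3a+G_{1-\eps}(a).\label{Fp}
\end{align}

{\bf Proof.} Since $\sn3a=\sn a\,(3\cs^2a-\kappa\sn^2a)$, Lemma 4.1 gives
\begin{equation}\label{dP}
\frac{\d P}{\d a}=\frac{\pi\sn3a}{\sqrt{\sn a\cs a}}=\frac{2\pi\sn3a}{\sqrt{2\sn2a}}.
\end{equation}
By (\ref{trig}), $2(H+\ct x)=2\sn(2a-x)/(\sn x\sn2a)$ and $\d H/\d a=2/\sn^22a$. Consequently
$$\frac{\d D_\eps}{\d a}=-\frac{2}{\sn^22a}\int_0^{x_\A}\frac{m_\eps(x)\,\d x}{\bigl(2(H+\ct x)\bigr)^{3/2}}=-\frac{G_\eps(a)}{\sqrt{2\sn2a}}.$$
It remains to substitute in (\ref{pm}). QED

{\bf 4.3. Lemma.} The function $G_\eps$ is positive and tends to $+\infty$ as $a\to x_\A/2$. If $\kappa\leq0$, it is decreasing. If $\kappa=1$, it is strictly convex, and its limit at $a=\pi/2$ is less than $2\pi$.

{\bf Proof.} At $a=x_\A/2$ the integrand of (\ref{G}) has a nonintegrable singularity at $x=x_\A$. Fatou's lemma gives the first limit. If $\kappa\leq0$, $\sn$ is increasing. If $\kappa=1$, then $2a-x\in\;]0,\pi[$, and $\sin^{-3/2}$ is strictly convex on this interval. As $a\to\pi/2$, the quotient $\sin x/\sin(2a-x)$ tends to $1$ and is bounded uniformly in $x\in\;]0,x_\A[$. So $G_\eps$ tends to $\int m_\eps\,\d x\leq x_\A+x_\B<2\pi$. QED

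\heading{5. Proofs of Theorems 2.2 and 2.3}

By Proposition 3.5 it is enough to describe the variations of the continuous function $v_\A\mapsto\tau$. While $v_\A$ increases, $a$ decreases on the branch $\tau_k^-$, and then increases on the branch $\tau_k^+$.

{\bf 5.1. Proof of Theorem 2.2.} Here $F^+>0$. So $\tau$ is increasing on $[0,v_E[$. It tends to $+\infty$ at $v_E$, as $P$ does.

Let $n=0$. For $v_\A\leq0$ we have $\tau=D_\eps$, which is a decreasing function of $H$ with limit $0$ as $H\to+\infty$. So $\tau$ increases from $0$ to $+\infty$ on $]-\infty,v_E[$.

Let $n\geq1$. By Lemma 4.3, $F^-$ increases from $-\infty$ to $+\infty$, so it changes sign once. Moreover $\tau_k^->P\to+\infty$ as $v_\A\to-v_E$. So on $]-v_E,v_E[$ the flight time decreases from $+\infty$ to a minimum ${\cal T}_k>0$, reached on the branch $\tau_k^-$, and then increases to $+\infty$. QED

{\bf 5.2. Proof of Theorem 2.3.} As $v_\A\to\pm\infty$, we have $a\to\pi/2$, and $P$, $D_0$, $D_1$ and $\tau$ tend to $0$. The function $\sin3a$ is positive and concave on $]0,\pi/3[$. It is negative and convex on $]\pi/3,\pi/2[$.

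{\it The branch $\tau_k^+$.} The function $F^+$ is positive for $a\leq\pi/3$. On the interval $]\max(\pi/3,x_\A/2),\pi/2[$ it is strictly convex, and it is positive near the left end. Its limit at the right end is less than $-2\pi(n+1)+2\pi\leq0$. So $F^+$ has exactly one zero, where it changes sign. On $[0,+\infty[$ the flight time increases to a maximum ${\cal M}_k$ and then decreases to $0$.

{\it The branch $\tau_k^-$.} The function $F^-$ is negative for $a\geq\pi/3$. If the interval $]x_\A/2,\pi/3[$ is not empty, $F^-$ is strictly concave on it and negative near both ends. By (\ref{N}) it takes a positive value if and only if $n>N_\eps$.

If $n\leq N_\eps$, then $F^-\leq0$, with at most one zero. So $\tau$ is strictly increasing for $v_\A\leq0$. On the whole line it increases from $0$ to ${\cal M}_k$ and decreases to $0$. This is case (a).

If $n>N_\eps$, then $F^-$ has two zeros $a_1<a_2<\pi/3$, and is positive exactly between them. Set ${\cal T}_k=\tau_k^-(a_1)$ and ${\cal S}_k=\tau_k^-(a_2)$. As $v_\A$ describes $\R$, the flight time increases from $0$ to ${\cal S}_k$, decreases to ${\cal T}_k$, increases to ${\cal M}_k$ and decreases to $0$. By (\ref{gap}), ${\cal S}_k<\tau_k^+(a_2)\leq{\cal M}_k$. This is case (b). QED

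{\bf 5.3. Proof of Corollary 2.5.} By (\ref{pm}) and (\ref{gap}), any periodic arc satisfies $nP<\tau<(n+1)P$. Let $P_*=P(x_\A/2)$.

If $\kappa\leq0$, $P$ is increasing, so ${\cal T}_k>nP_*$. The arc with $v_\A=0$ shows that ${\cal T}_k<(n+1)P_*$. So the types with $n=0$ give two arcs in all, each $n$ with $1\leq n<l$ gives four, $n=l\geq1$ gives at most four, and any $n>l$ gives none.

If $\kappa=1$, then by (\ref{dP}) $P$ increases up to its maximum $P(\pi/3)=3^{3/4}\pi/2$. This gives the last claim. Moreover ${\cal M}_k>nP_*$, and in case (b) ${\cal T}_k>nP(a_1)>nP_*$. So for large $n$ the given $\tau$ is below all the special values of Theorem 2.3. QED

\heading{6. Convexity of the flight time. Second proof of Theorem 2.2}

On the sphere the flight time tends to $0$ at both ends of each family, so no choice of parameter makes it convex. In nonpositive curvature we have the following statement, which for $\kappa=0$ is Theorem 8.3 of \citet{AlU2}.

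{\bf 6.1. Theorem.} Let $\kappa\leq0$ and let $\O\A\B$ be nonflat. On the arcs of any given type, the second derivative of $\tau$ with respect to $1/C$ is positive.

{\bf Proof.} By (\ref{alg}) we may use the variable $y=|v_\A-v_\B|=(2/C)\tan(\gamma/2)$. The function $g(u)=(u^2+\kappa)^{-1}$ satisfies $g>0$, $g'<0$ and $g''>0$ on $]\sigma,+\infty[$. For the type $0$ we set $v=v_\A-yz$ in (\ref{time}):
$$\tau=y\int_0^1g\Bigl((1-z)\ct x_\A+z\ct x_\B-\frac{y^2}{2}z(1-z)\Bigr)\d z.$$
The integral has positive first and second derivatives in $y$. So $\d^2\tau/\d y^2>0$.

For the type $1$ we use the substitution of Proposition 7.1 in \citet{AlU2}. It gives
$$\tau=\eta(\ct x_\A,v_\A)+\eta(\ct x_\B,-v_\B),\qquad \eta(u,v)=\int_0^{+\infty}g\Bigl(u-zv+\frac{z^2}{2}\Bigr)\d z.$$
With $\delta=\ct x_\B-\ct x_\A>0$ we have $v_\A=\delta/y-y/2$ and $-v_\B=-\delta/y-y/2$. As $\partial_v^2\eta>0$,
$$\frac{\d^2\tau}{\d y^2}\geq\frac{2\delta}{y^3}\bigl(\partial_v\eta(\ct x_\A,v_\A)-\partial_v\eta(\ct x_\B,-v_\B)\bigr).$$
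Now $\partial_v\eta$ is the integral of $-zg'$, the function $-g'$ is decreasing, and $\ct x_\A-zv_\A<\ct x_\B+zv_\B$ for $z\geq0$. So the right-hand side is positive.

The period is the sum of the flight times of the types $0$ and $1$ for the same value of $C$. The other types follow by addition. QED

A positive, strictly convex function on an interval is strictly monotone if it tends to $0$ at one end. It has a single minimum if it tends to $+\infty$ at both ends. With the limits found in 5.1, this proves Theorem 2.2 again.

\heading{7. Other central forces. Proof of Theorem 2.7}

We consider an attractive central force and set $f(u)=\d U/\d u>0$. By (\ref{binet}) the circular orbits are at the points $u>0$, with $C^2=h(u)$, where $h(u)=f(u)/u$. The second derivative of $C^2(u^2+\kappa)/2-U$ at such a point is $-uh'(u)$. So the circular orbit is stable if and only if $h'(u)<0$.

{\bf 7.1. Proposition.} If there is no stable circular orbit, two arcs with the same ends, type and flight time coincide.

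{\bf Proof.} We use a comparison argument which is classical for sublinear equations (compare \citealt{BO}). The function $h$ is nondecreasing where $u>0$. The domain cannot contain $u=0$, since $h$ would then tend to $+\infty$ as $u\to0^+$. So $u>0$ everywhere.

The two arcs sweep the same angle $\Theta$ in the same sense. With $\lambda_i=C_i^{-2}$, they satisfy $u_i''=(\lambda_ih(u_i)-1)u_i$ on $[0,\Theta]$, and have the same boundary values. Assume $\lambda_1\leq\lambda_2$. Suppose that $u_2>u_1$ somewhere, and take a maximal open interval where this holds. The quotient $u_2/u_1$ is $1$ at both ends of this interval. Its derivative has the sign of $W=u_2'u_1-u_1'u_2$. We have $W\geq0$ at the left end, and
$$W'=u_1u_2\bigl(\lambda_2h(u_2)-\lambda_1h(u_1)\bigr)\geq0$$
inside. So the quotient is nondecreasing, which is a contradiction. Therefore $u_2\leq u_1$. If $\lambda_1=\lambda_2$, then $u_1=u_2$ by symmetry. If $\lambda_1<\lambda_2$, the flight times $\sqrt{\lambda_i}\int_0^\Theta(u_i^2+\kappa)^{-1}\d\varphi$ are different. QED

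{\bf 7.2. Proposition.} If there is a stable circular orbit, and if the number of arcs in Theorem 2.7 is bounded, the force is Newton's or Hooke's.

{\bf Proof.} The stable circular orbit, of angular momentum $C_0$, belongs to a family of stable circular orbits parametrized by $C$, of energy $E(C)$. Their radii fill an interval. For a small $\delta>0$ let $\Omega$ be the connected open set of the $(H,C)$ such that $|C-C_0|<\delta$ and $E(C)<H<E(C)+\delta$. For $(H,C)\in\Omega$ the radial motion near the circular orbit has a period $P$, during which $\varphi$ increases by $\Phi$. The map $(P,\Phi)$ is smooth on $\Omega$. Its Jacobian is the one which appears in the nondegeneracy conditions of perturbation theory (see \citealt{BDF}).

Given a point of $\Omega$, choose a circle centered at $\O$ which the corresponding orbit crosses transversally, and a point $\A$ on this circle. For each nearby $(H,C)$ there is a motion leaving $\A$ with $\dot r>0$. For each integer $j\geq1$ it is back on the circle at time $jP$, having turned through $j\Phi$. We use these arcs in the first two steps.

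{\it First step: the Jacobian of $(P,\Phi)$ is identically zero.} Suppose it is not zero at a point, whose image is $(P_1,\Phi_1)$. Then the nearby $(H,C)$ cover a neighborhood $V$ of $(P_1,\Phi_1)$. For a large integer $N$ let $\tau=NP_1$, and choose $\Theta\in[N\Phi_1,N\Phi_1+1]$ outside $\pi\Z$. There is an $\alpha>0$, independent of $N$, such that $(\tau/j,\Theta/j)\in V$ for all the integers $j$ with $N\leq j\leq(1+\alpha)N$. Each such $j$ gives an arc from $\A$ to the point $\B$ of the circle at the angle $\Theta$, with flight time $\tau$ and swept angle $\Theta$. These arcs have the same type. They are distinct, since their radial periods are. The triangle is nonflat and there are at least $\alpha N$ arcs, which contradicts the bound.

{\it Second step: $\Phi$ is constant.} Suppose that the open set where $\Phi\notin\pi\Z$ is not empty. Take a point of it where the rank of $(P,\Phi)$ is maximal on this set. The rank is constant near this point, and at most $1$. So there is a curve through this point on which $(P,\Phi)$ is constant. With $j=1$ it gives infinitely many arcs with the same ends, type and flight time, the triangle being nonflat. This is excluded. Hence $\Phi$ takes its values in $\pi\Z$, and is constant.

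{\it Third step.} We conclude with the usual local proof of Bertrand's theorem. For each $C$, $\Phi$ is the period of the oscillator $u''+Y'(u)=0$, where $Y'(u)=u-f(u)/C^2$. Set $\nu=2\pi/\Phi$. The limit of small oscillations gives $\nu^2=Y''=1-uf'(u)/f(u)$ at the equilibrium, hence on an interval of values of $u$. On this interval $f=\mu u^{1-\nu^2}$. The first correction to the period of small oscillations is a nonzero multiple of $5Y'''^2-3Y''Y''''$, evaluated at the equilibrium (\citealt{LL}, \S28). It must vanish. Here
$$Y'''=\frac{\nu^2(1-\nu^2)}{u},\qquad Y''''=-\frac{\nu^2(1-\nu^2)(1+\nu^2)}{u^2},$$
so that $5Y'''^2-3Y''Y''''=2\nu^4(1-\nu^2)(4-\nu^2)/u^2$. Thus $f=\mu$ or $f=\mu u^{-3}$ on an interval, and everywhere by analyticity. QED

{\bf 7.3. Proposition.} For Hooke's force and a nonflat triangle, there are at most two arcs of a given type and flight time.

{\bf Proof.} We rescale the time so that $\mu=1$. We have $u>0$. By (\ref{binet}) the point $Q=u^{-1}(\cos\varphi,\sin\varphi)\in\R^2$ satisfies $\d^2Q/\d\zeta^2=-Q$, in a new time $\zeta$ such that
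\begin{equation}\label{zeta}
\frac{\d\zeta}{\d t}=1+\kappa\|Q\|^2=\frac{1}{\cs^2r}.
\end{equation}
On an arc of type $k$, $\zeta$ goes from $0$ to some $T\in\;]k\pi,(k+1)\pi[$. The arc is determined by $T$, since $Q\sin T=Q_\A\sin(T-\zeta)+Q_\B\sin\zeta$. If $\kappa=0$, then $\tau=T$ and there is at most one arc. Assume $\kappa=\pm1$.

Write $Q=\Lambda e_\zeta$, where $e_\zeta=(\cos\zeta,\sin\zeta)$ and $\Lambda$ is a constant matrix. Let $K=I+\kappa\,\Lambda^{t}\Lambda$ and $z=(\cs r)\,e_\zeta$. By (\ref{zeta}), $\langle Kz,z\rangle=1$ and $z\wedge\dot z=1$. These two relations imply $\dot z=JKz$, where $J$ is the rotation by $\pi/2$. So $\ddot z=-(\det K)z$. With $\psi^2=\tau^2\det K$, where $\psi$ is real or imaginary,
$$z(\tau)=z(0)\cos\psi+\dot z(0)\,\tau\,\frac{\sin\psi}{\psi}.$$
Let $\alpha=\cs r_\A\cs r_\B>0$. We compute $\langle Kz(0),z(\tau)\rangle$ and $z(0)\wedge z(\tau)$ in two ways:
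$$\cos\psi=\alpha\bigl(\cos T+\kappa\langle Q_\A,Q_\B\rangle\bigr),\qquad \tau\frac{\sin\psi}{\psi}=\alpha\sin T.$$
The first equation shows that an arc of type $k$ is determined by $\psi^2$.

Let $\bar c$ be the distance from $\A$ to the point symmetric to $\B$ with respect to $\O$. As in \citet{AlZ}, the relevant quantities are $c$ and $\bar c$. By the law of cosines, $\alpha(1\pm\kappa\langle Q_\A,Q_\B\rangle)$ are $\cs c$ and $\cs\bar c$. The numbers $p=(1-\cs c)/2$ and $q=(1-\cs\bar c)/2$ have the sign of $\kappa$. The first equation becomes
$$\sin^2\frac{\psi}{2}-p=\alpha\sin^2\frac{T}{2}>0,\qquad \cos^2\frac{\psi}{2}-q=\alpha\cos^2\frac{T}{2}>0,$$
and the second one gives
\begin{equation}\label{hooke}
\tau^2=\psi^2\Bigl(1-\frac{p}{\sin^2(\psi/2)}\Bigr)\Bigl(1-\frac{q}{\cos^2(\psi/2)}\Bigr),
\end{equation}
with the obvious extension at $\psi=0$. If $K$ is positive definite, $z$ makes a half-turn in the time $\pi/\sqrt{\det K}$, so that $k\pi<\psi<(k+1)\pi$. This is the case if $\kappa=1$. It is also the case if $k\geq1$, since then $\langle Ke_\zeta,e_\zeta\rangle>0$ on a half-circle.

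If $\kappa=1$, the two parentheses in (\ref{hooke}) are concave on $]k\pi,(k+1)\pi[$. They are both positive on a subinterval, which contains the values of $\psi$ of all the arcs. There the logarithm of the right-hand side is strictly concave. So there are at most two arcs.

If $\kappa=-1$ and $k\geq1$, we expand (\ref{hooke}) as
$$\tau^2=\psi^2+|p|(1+|q|)\frac{\psi^2}{\sin^2(\psi/2)}+|q|(1+|p|)\frac{\psi^2}{\cos^2(\psi/2)}.$$
The logarithm of each fraction has a second derivative at least $1/2-2/\psi^2>0$. So the sum is strictly convex, and there are at most two arcs.

If $\kappa=-1$ and $k=0$, then $\psi^2\in\;]-\infty,\pi^2[$. On this interval $\sin(\psi/2)/\psi$ and $\cos(\psi/2)$ are positive decreasing functions of $\psi^2$. So $\tau^2$ is the product of two increasing functions of $\psi^2$, namely $\psi^2+|p|\psi^2/\sin^2(\psi/2)$ and $1+|q|/\cos^2(\psi/2)$. The second one is positive. The product is increasing where it is positive, and there is at most one arc. QED

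{\bf 7.4. Proof of Theorem 2.7 and Corollary 2.8.} Claim (i) is Proposition 7.1, and claim (iii) is Proposition 7.2. Claim (ii) follows from Theorems 2.2 and 2.3 and Proposition 7.3, since restricting the domain to $r<R$ can only remove arcs.

The conclusion of Theorem 2.2 requires the number of arcs to be bounded and to reach two. This excludes the cases (i) and (iii). It also requires arcs of types $0$ and $1$ for each $\tau>0$. Theorem 2.3 then excludes Newton's force on the sphere. For Hooke's force with $\mu=1$, formula (\ref{zeta}) shows that $\tau<\pi$ on the arcs of type $0$ if $\kappa=1$, and that $\tau>\pi$ on the arcs of type $1$ if $\kappa\leq0$. So Hooke's force is excluded as well. QED

\begin{thebibliography}{99}

\bibitem[Albouy(2019)]{alb} A. Albouy, Lambert's theorem: geometry or dynamics?, Celest. Mech. Dyn. Astron. 131 (2019), 40; arXiv:1711.03049.

\bibitem[Albouy and Ure\~na(2020)]{AlU1} A. Albouy, A.J. Ure\~na, Some simple results about the Lambert problem, Eur. Phys. J. Spec. Top. 229 (2020), 1405--1417; arXiv:2001.09301.

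\bibitem[Albouy and Ure\~na(2023)]{AlU2} A. Albouy, A.J. Ure\~na, How many Keplerian arcs are there between two points of spacetime?, arXiv:2302.06013 (2023).

\bibitem[Albouy and Zhao(2019)]{AlZ} A. Albouy, L. Zhao, Lambert's theorem and projective dynamics, Phil. Trans. R. Soc. A 377 (2019), 20180417; arXiv:1910.05391.

\bibitem[Appell(1891)]{appell} P. Appell, Sur les lois de forces centrales faisant d\'ecrire \`a leur point d'application une conique quelles que soient les conditions initiales, Amer. J. Math. 13 (1891), 153--158.

\bibitem[Bertrand(1873)]{bertrand} J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, C. R. Acad. Sci. Paris 77 (1873), 849--853.

\bibitem[Boscaggin et al.(2021)]{BDF} A. Boscaggin, W. Dambrosio, G. Feltrin, Periodic perturbations of central force problems and an application to a restricted 3-body problem, arXiv:2110.11635 (2021).

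\bibitem[Brezis and Oswald(1986)]{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.

\bibitem[Killing(1885)]{killing} W. Killing, Die Mechanik in den Nicht-Euklidischen Raumformen, J. Reine Angew. Math. 98 (1885), 1--48.

\bibitem[Kozlov and Harin(1992)]{KH} V.V. Kozlov, A.O. Harin, Kepler's problem in constant curvature spaces, Celest. Mech. Dyn. Astron. 54 (1992), 393--399.

\bibitem[Landau and Lifshitz(1976)]{LL} L.D. Landau, E.M. Lifshitz, Mechanics, third edition, Pergamon, Oxford, 1976.

\bibitem[Liebmann(1903)]{liebmann} H. Liebmann, \"Uber die Zentralbewegung in der nichteuklidischen Geometrie, Ber. K\"onigl. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Kl. 55 (1903), 146--153.

\bibitem[Prussing(2000)]{prussing} J.E. Prussing, A class of optimal two-impulse rendezvous using multiple-revolution Lambert solutions, J. Astronaut. Sci. 48 (2000), 131--148.

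\bibitem[Schr\"odinger(1940)]{schr} E. Schr\"odinger, A method of determining quantum-mechanical eigenvalues and eigenfunctions, Proc. Roy. Irish Acad. A 46 (1940), 9--16.

\bibitem[Serret(1860)]{serret} P. Serret, Th\'eorie nouvelle g\'eom\'etrique et m\'ecanique des lignes \`a double courbure, Mallet-Bachelier, Paris, 1860.

\bibitem[Sim\'o(1973)]{simo} C. Sim\'o, Soluci\'on del problema de Lambert mediante regularizaci\'on, Collect. Math. 24 (1973), 231--247.

\bibitem[Ure\~na(2023)]{urena} A.J. Ure\~na, On the Lambert problem with drag, arXiv:2302.06334 (2023).

\end{thebibliography}

\end{document}
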